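\documentclass[a4paper, 11pt, leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16.1cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\let\div\relax
\DeclareMathOperator{\div}{div}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
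\newcommand{\I}{\mathbf{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Bad}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnu}{{\boldsymbol{\nu}}}
\newcommand{\ttau}{{\boldsymbol{\tau}}}
\newcommand{\Qb}{\Q_{\mathrm{bd}}}
\newcommand{\Mb}{\M_{\mathrm{bd}}}
\newcommand{\logeps}{|\log\eps|}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1 (#2).}}

\title{Point and line singularities in two-dimensional ferronematics:\\
A compactness criterion and energy quantisation for critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider critical points of a planar model for ferronematics, which couples a Landau-de Gennes tensor~$\Q$ to a magnetisation~$\M$. Canevari, Dipasquale and Stroffolini proved that such critical points are compact as a parameter~$\eps$ tends to zero, assuming that their potential energy stays bounded. For Dirichlet data on any simply connected domain of class~$C^2$, we show that this assumption follows from the logarithmic bound on the total energy, and that it is necessary for compactness. For mixed boundary conditions, we show that it cannot be replaced by any diverging bound. In both cases, we determine the leading-order energy: it concentrates only at interior points of non-zero degree, and each point carries a fixed multiple of the square of its degree. The main tool is a convexity estimate for the Airy function of the stress-energy tensor. It replaces both the star-shapedness of the domain and Modica's inequality.
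\end{abstract}

Singularly perturbed elliptic systems in the plane display two kinds of concentration. In Ginzburg-Landau problems, the energy concentrates at points. For non-minimising solutions in star-shaped domains, compactness was proved by Bethuel, Brezis and H\'elein~\cite[Chapter~X]{BBH}, and Comte and Mironescu~\cite{CM} showed that the energy of each point is proportional to the square of its degree. In Allen-Cahn problems, the energy concentrates along lines. Modica's pointwise inequality~\cite{Modica}, on which the scalar theory rests, fails for systems~\cite{Smyrnelis}. The theory of planar systems, for solutions of bounded energy, is due to Bethuel~\cite{Bethuel}.

Both kinds of concentration occur in a model for \emph{ferronematics}, that is, nematic liquid crystals doped with magnetic particles. The unknowns are a field~$\Q$ of symmetric, trace-free $2\times2$ matrices and a vector field~$\M$, defined on a domain~$\Omega\subset\R^2$. Their energy is
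\begin{gather}
 \F_\eps(\Q,\M) := \int_\Omega \Big\{\frac12|\nabla\Q|^2+\frac\eps2|\nabla\M|^2+\frac1{\eps^2}f_\eps(\Q,\M)\Big\},\\
 f_\eps(\Q,\M) := \frac14(1-|\Q|^2)^2+\frac\eps4(1-|\M|^2)^2-\eps\beta\,\Q\M\cdot\M+\kappa_\eps ,
\end{gather}
where $\beta>0$ is fixed and the constant~$\kappa_\eps$ makes $\inf f_\eps=0$. Minimisers were analysed in~\cite{CMSW,CDS3}. The study of general critical points, that is, of finite-energy solutions of the Euler-Lagrange equations, was begun by Canevari, Dipasquale and Stroffolini~\cite{CDS1}. The line singularities were then described in~\cite{CDS2} and, for $\sqrt2\beta>1$, by Dipasquale and Tonegawa~\cite{DT}. These three papers assume a uniform bound on the potential energy. Here we characterise the sequences that satisfy this bound, and we compute their energy up to a bounded error.

\subsection*{Assumptions and setting of the problem}

Throughout, $\Omega$ is bounded, simply connected and of class~$C^2$. The limiting set of wells is
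\[
 \W := \Big\{(\Q,\M)\colon |\M|^2=1+\sqrt2\beta,\ \ \Q=\sqrt2\Big(\frac{\M\otimes\M}{1+\sqrt2\beta}-\frac\I2\Big)\Big\}.
\]
We use the two boundary conditions of~\cite{CDS1}, with data of class~$C^1$ that do not depend on~$\eps$. The \emph{Dirichlet} condition is
\begin{equation}\label{dir}
 (\Q_\eps,\M_\eps)=(\Qb,\Mb)\quad\text{on }\partial\Omega,\qquad\text{where }(\Qb,\Mb)\text{ takes values in }\W,
\end{equation}
and the \emph{mixed} condition is
\begin{equation}\label{mix}
 \Q_\eps=\Qb,\quad\partial_\nnu\M_\eps=0\quad\text{on }\partial\Omega,\qquad\text{where }|\Qb|=1.
\end{equation}
The \emph{potential bound} is the condition
\begin{equation}\label{pot}
 P_\eps:=\frac1{\eps^2}\int_\Omega f_\eps(\Q_\eps,\M_\eps)\le C .
\end{equation}
It is known to hold for minimisers, and for Dirichlet data on star-shaped domains~\cite{CDS1}. Let $V(\Q,\M):=\eps^{-1}\big(f_\eps(\Q,\M)-\min f_\eps(\Q,\cdot)\big)$, which does not depend on~$\eps$. We consider the densities
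\[
 \nu_\eps:=\frac\eps2|\nabla\M_\eps|^2+\frac{f_\eps}{\eps^2},\qquad
 \widetilde\nu_\eps:=\frac\eps2|\nabla\M_\eps|^2+\frac V\eps,\qquad
 \mu_\eps:=\frac{\frac12|\nabla\Q_\eps|^2+\nu_\eps}{\logeps}.
\]

Assuming~\eqref{pot}, Theorem~A of~\cite{CDS1} gives a subsequence with the following properties. The maps $\Q_\eps$ converge in~$W^{1,p}(\Omega)$ for $p<2$ and the maps $\M_\eps$ converge in~$L^p(\Omega)$ for $p<\infty$. The limit takes values in~$\W$ and its $\Q$-component is harmonic. The measures $\mu_\eps$, $\nu_\eps$ have weak$^*$ limits $\mu_\star$, $\nu_\star$. The support of~$\mu_\star$ is finite, and away from it $\Q_\eps$ converges in $W^{1,p}_{\rm loc}$ for all $p<\infty$. The weights of~$\mu_\star$ are not determined there. The remarks at the end of~\cite[Section~3.2]{CDS1} also leave open, even in star-shaped domains, whether $\mu_\star$ can charge the boundary or points of degree zero.

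\subsection*{Main results}

The first theorem concerns the hypothesis~\eqref{pot}.

\begin{mainthm}\label{thmA}
For $\eps$ small, every critical point of~$\F_\eps$ subject to~\eqref{dir} satisfies
\begin{equation}\label{reverse}
 P_\eps\le C\left(1+\|\nabla\Q_\eps\|_{L^1(\Omega)}^2+\eps\|\nabla\M_\eps\|_{L^1(\Omega)}^2\right),
\end{equation}
where $C$ depends only on $\Omega$, $\beta$ and the boundary data. For a sequence of such critical points with $\eps\to0$, the following conditions are equivalent.
\begin{enumerate}[(a)]
 \item The potential bound~\eqref{pot} holds.
 \item $\F_\eps(\Q_\eps,\M_\eps)=O(\logeps)$.
 \item $\int_\Omega\{|\nabla\Q_\eps|^2+\eps^{-2}(1-|\Q_\eps|^2)^2\}=O(\logeps)$, and $\eps\F_\eps(\Q_\eps,\M_\eps)\to0$.
 \item $\Q_\eps$ is bounded in $W^{1,1}(\Omega)$, and $\dist((\Q_\eps,\M_\eps),\W)\to0$ in measure.
\end{enumerate}
If $\sqrt2\beta\ge1$, the second requirement in each of (c) and (d) can be omitted.
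\end{mainthm}

Thus, for Dirichlet data, the results of~\cite{CDS1,CDS2,DT} hold under the natural bound~(b), whatever the shape of~$\Omega$. Condition~(d) is part of the \emph{conclusion} of~\cite[Theorem~A]{CDS1}, so these equivalent hypotheses are also necessary for that conclusion.

We do not prove that \emph{all} sequences of critical points subject to~\eqref{dir} satisfy~(a) when $\Omega$ is not star-shaped, and we have no counterexample. Theorem~\ref{thmA} shows that a counterexample must violate even the weak property~(d).

The second theorem strengthens the conclusion. As in~\cite{CDS1}, the degree of~$\Q$ is the winding number of its eigenvectors, an element of~$\frac12\mathbb Z$.

\begin{mainthm}\label{thmB}
Let $(\Q_\eps,\M_\eps)$ be critical points of~$\F_\eps$, with $\eps\to0$. Assume either~\eqref{dir} and one of the conditions (a)--(d), or~\eqref{mix} and~\eqref{pot}. Then there are a subsequence, distinct points $c_1,\dots,c_N$ in the open set~$\Omega$ ($N\ge0$), and degrees $d_j\in\frac12\mathbb Z\setminus\{0\}$ such that the following statements hold.
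\begin{enumerate}[(i)]
 \item $\Q_\eps\to\Q_\star$ in $W^{1,p}(\Omega)$ for $p<2$, and in $W^{1,p}_{\rm loc}(\overline\Omega\setminus\{c_1,\dots,c_N\})$ for $p<\infty$. The limit is the canonical harmonic map with singularities~$c_j$, degrees~$d_j$ and boundary datum~$\Qb$.
 \item $\M_\eps$ is bounded in $W^{1,1}(\Omega)$ and converges to a map~$\M_\star$ in $L^p(\Omega)$ for $p<\infty$. Moreover, $(\Q_\star,\M_\star)\in\W$ a.e.
 \item The energy is quantised:
 \[
  \F_\eps(\Q_\eps,\M_\eps)=4\pi\sum_{j=1}^N d_j^2\,\logeps+O(1),\qquad
  \mu_\eps\rightharpoonup^*4\pi\sum_{j=1}^Nd_j^2\,\delta_{c_j}\quad\text{in }\overline\Omega .
 \]
 \item $\nu_\eps$ and $\widetilde\nu_\eps$ converge weakly$^*$ in~$\overline\Omega$, and $\nu_\eps-\widetilde\nu_\eps\rightharpoonup^*2\pi\sum_jd_j^2\,\delta_{c_j}$. Moreover,
 \[
  \int_{B(x,s)}\widetilde\nu_\eps\le\frac{Cs}{\dist(x,\partial\Omega)}\qquad\text{whenever}\quad 2\max(\eps,s)\le\dist(x,\partial\Omega),
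 \]
 with $C$ independent of $\eps$, $x$ and~$s$.
\end{enumerate}
\end{mainthm}

In particular, $\mu_\star$ charges neither the boundary nor points of degree zero. A monotonicity property for the \emph{limit} of $V/\eps$ is given in~\cite{CDS2}, following~\cite{Bethuel}. The bound in~(iv) holds before passing to the limit, at all scales and across the cores of the defects. This is what we need for~(iii).

Under the mixed condition, (b) does not imply~(a).

\begin{mainprop}\label{propC}
Let $\Omega$ be the unit disc and let $\Qb$ be constant. For any integers $n_\eps\to\infty$ with $\eps n_\eps\to0$, there are critical points subject to~\eqref{mix} such that $P_\eps\simeq\F_\eps(\Q_\eps,\M_\eps)\simeq n_\eps$ and no subsequence of~$\M_\eps$ converges in~$L^1(\Omega)$. If $n_\eps\simeq\logeps$, the support of every weak$^*$ limit of~$\mu_\eps$ contains a circle.
\end{mainprop}

\subsection*{Structure of the proof}

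The stress-energy tensor~$S$ is symmetric and divergence-free, so $S=\cof\nabla^2U$ for a function~$U$, the Airy function. Since $\tr S=2f_\eps/\eps^2$, this function is subharmonic. Modica's inequality would make it convex. We show instead that \emph{a subharmonic function whose Hessian is non-negative outside a small set is close to a convex function} (Lemma~\ref{convex}). The proof uses sup-convolution and the area formula, as in the Alexandrov-Bakelman-Pucci estimate~\cite{CC}. A related fact, the positivity of the singular part of the Hessian of a single subharmonic function, is proved in~\cite{FRT}.

If~\eqref{reverse} fails, then $S/P_\eps$ is asymptotically non-negative. In the Pohozaev identity, we may then replace~$x$ by the gradient of a convex function that almost increases across~$\partial\Omega$. The squared intrinsic distance provides such a function in any simply connected domain.

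For Theorem~\ref{thmB}, we follow the Hodge decomposition of~\cite{BBH,BBO,CDS1} and the idea of balanced clusters of vortices from~\cite{CM} (see also~\cite{Serfaty} for a forced equation). The new difficulty is that many interfaces of~$\M_\eps$ might hold an unbalanced cluster together, or pull a vortex to the boundary. Either would require a force of order~$1/r$ at a small scale~$r$. We show that the force exerted by~$\M_\eps$ is at most logarithmic in the density of its energy. Lemma~\ref{convex} yields an almost-monotonicity formula for this density, with the force as an error term. Together, these two estimates bound the force by $C\log(2+1/r)$.

\subsection*{Plan of the paper}

Section~\ref{s:prelim} contains estimates valid for all critical points, and Section~\ref{s:convex} contains the convexity lemmas. Section~\ref{s:pot} bounds the potential energy in the Dirichlet case. Sections~\ref{s:est} and~\ref{s:comp} deal with sequences that satisfy~\eqref{pot}. The theorems are proved in Section~\ref{s:proofs}. The appendices contain a geometric lemma and the proof of Proposition~\ref{propC}.

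\begin{notation}
The parameter $\eps$ is always small. We mostly omit it from the notation, and we do not relabel subsequences. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of~$\eps$, and $A\simeq B$ if $A\lesssim B\lesssim A$. We set $\ell(x):=\dist(x,\partial\Omega)$ and $\nabla^\perp:=(-\partial_2,\partial_1)$. The outer normal and the positive tangent to~$\partial\Omega$ are $\nnu$ and~$\ttau$. If $B$ is a ball, $tB$ is the concentric ball with $t$ times the radius. For a symmetric matrix~$S$, $\lambda(S)\ge0$ is the negative part of its smallest eigenvalue. The divergence of a matrix field is taken row by row.
\end{notation}

\numberwithin{equation}{section}

\section{Preliminary estimates}\label{s:prelim}

\subsection{Complex notation and the potential}

We identify $\R^2$ with~$\mathbb C$, so that $z\cdot w=\Re(\bar zw)$, and we set
\[
 q:=\sqrt2(Q_{11}+iQ_{12}),\qquad m:=M_1+iM_2,\qquad\rho:=|q|=|\Q|,\qquad b:=\sqrt2\beta .
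\]
We denote by~$g$ the boundary value of~$q$. The degree of~$q$ is twice that of~$\Q$. The Euler-Lagrange equations are
\begin{equation}\label{EL}
 \Delta q=\frac{\rho^2-1}{\eps^2}\,q-\frac b{2\eps}\,m^2,\qquad
 \Delta m=\frac{(|m|^2-1)m-bq\bar m}{\eps^2}.
\end{equation}
With $j(u):=\Im(\bar u\nabla u)$, they imply
\begin{equation}\label{current}
 \div\Big(j(q)+\frac\eps2\,j(m)\Big)=0 .
\end{equation}

Completing the square gives $f_\eps=G(\rho)+\eps V(q,m)$, where
\[
 G=\frac{(1-\rho^2)^2}4-\eps\Big(\frac{b\rho}2+\frac{b^2\rho^2}4\Big)+\kappa_\eps,\qquad
 V=\frac{(|m|^2-1-b\rho)^2}4+\frac b2\big(\rho|m|^2-\Re(\bar qm^2)\big).
\]
We have $\min V(q,\cdot)=0$, hence $\min G=0$. The derivative~$G'$ has a single positive root $\bar\rho=1+O(\eps)$, and $G'(\rho)=(\rho-\bar\rho)(\rho^2+\bar\rho\rho+\eps b/(2\bar\rho))$. Therefore, on bounded sets,
\begin{equation}\label{GV}
 G\simeq(\rho-\bar\rho)^2,\qquad\text{and, if }\rho\ge\tfrac12,\qquad
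 (\rho-\bar\rho)\,G'\simeq(\rho-\bar\rho)^2,\qquad|\nabla_qV|^2\lesssim V.
\end{equation}
The last inequality holds because $V$ is non-negative and smooth for $q\neq0$.

On $\W=\{\rho=1,\ V=0\}$, the Hessian $D_m^2V$ has eigenvalues $2+2b$ and~$2b$. We fix $\eta\in(0,1/8]$ such that $D_m^2V\ge b\I$ whenever $|\rho-1|\le\eta$ and $V\le\eta$. One more smallness condition on~$\eta$ appears in Lemma~\ref{away}, and any smaller value would do. For a critical point, we define
\begin{equation}\label{sets}
 \Bad:=\{|\rho-1|>\eta\},\qquad Z:=\Bad\cup\{V>\eta\},\qquad\text{so that}\quad|\Bad|\lesssim\eps^2P_\eps,\quad|Z|\lesssim\eps P_\eps .
\end{equation}

\subsection{First consequences of the equations}

In this subsection, $(q,m)$ is any critical point subject to~\eqref{dir} or~\eqref{mix}.

\begin{lemma}\label{apriori}
We have $\rho\le1+C\eps$ and $|m|\le C$. There is a function~$\Gamma$, independent of~$\eps$ and in $L^p(\Omega)$ for all $p<\infty$, such that
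\[
 |\nabla q|+|\nabla m|\le\frac C\eps+\Gamma,\qquad|q(x)-q(y)|\lesssim\frac{|x-y|}\eps+|x-y|^{1/2}.
\]
Moreover, $|\nabla^aq|+|\nabla^am|\lesssim\min(\eps,\ell)^{-a}$ for $a=1,2$.
\end{lemma}

\begin{proof}
The first two bounds come from the maximum principle, see~\cite[Lemma~1.6 and Remark~1.7]{CDS1}. The harmonic extensions of the Dirichlet data lie in $W^{1,p}(\Omega)$ for all $p<\infty$. After subtracting them, we obtain bounded functions with homogeneous boundary conditions and Laplacian of size $O(\eps^{-2})$. By elliptic estimates at scale~$\eps$, their gradients are $O(1/\eps)$. The last claim is the interior estimate at scale $\min(\eps,\ell)$.
\end{proof}

\begin{lemma}\label{kato}
We have
\begin{equation}\label{katoglobal}
 \int_\Omega\left(|\nabla m|+\eps|\nabla m|^2\right)\lesssim1+\int_\Omega|\nabla q|+\frac{|Z|}\eps .
\end{equation}
If $B$ is a ball of radius at least~$\eps$ and $3B\subset\Omega$, then
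\begin{equation}\label{katolocal}
 \int_B|\nabla m|\lesssim\eps+\int_{2B}|\nabla q|+\frac{|Z\cap2B|}\eps .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating~\eqref{EL} gives $\eps^2\Delta\partial_im=D_m^2V\,\partial_im-b\bar m\,\partial_iq$. By Kato's inequality,
\[
 \eps^2\Delta|\nabla m|\ge b|\nabla m|-C|\nabla q|-C\mathbf 1_Z|\nabla m|
\]
in the sense of distributions. We test this against a function $\zeta\ge0$ supported in $\{\ell\ge\eps\}$, where $|\nabla m|\lesssim1/\eps$, and obtain
\[
 \int\zeta|\nabla m|\lesssim\eps\int|\Delta\zeta|+\int\zeta|\nabla q|+\frac1\eps\int_Z\zeta .
\]
A standard cut-off gives~\eqref{katolocal}. For~\eqref{katoglobal}, take $\zeta=1$ on $\{\ell\ge2\eps\}$ and $|\Delta\zeta|\lesssim\eps^{-2}$. The layer $\{\ell<2\eps\}$ has area $O(\eps)$, so it contributes $O(1)$ by Lemma~\ref{apriori}. Finally, $\eps|\nabla m|^2\lesssim|\nabla m|+\Gamma^2$.
\end{proof}

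The next lemma is a variant of the truncation argument in~\cite[Section~2.1]{CDS1} that does not need~\eqref{pot}.

\begin{lemma}\label{modulus}
Let $v:=1-\rho^2$. For every $\theta\in(0,\infty]$, with $C$ independent of~$\theta$,
\[
 \frac12\int_{\{|v|<\theta\}}|\nabla v|^2\le\int_\Omega\min(|v|,\theta)\,|\nabla q|^2+C .
\]
\end{lemma}

\begin{proof}
We have $-\frac12\Delta v+\eps^{-2}\rho^2v=|\nabla q|^2-\frac b{2\eps}\Re(\bar qm^2)$, and $v=0$ on~$\partial\Omega$. Test against $v_\theta:=\max(-\theta,\min(v,\theta))$, and use $C\eps^{-1}\rho|v_\theta|\le\eps^{-2}\rho^2vv_\theta+C^2$.
\end{proof}

\paragraph*{The stress-energy tensors.}
Let $\nabla q\otimes\nabla q$ be the matrix with entries $\partial_iq\cdot\partial_jq$. We define
\[
 S^q:=\Big(\frac{|\nabla q|^2}2+\frac G{\eps^2}\Big)\I-\nabla q\otimes\nabla q,\qquad
 S^m:=\Big(\frac{\eps|\nabla m|^2}2+\frac V\eps\Big)\I-\eps\nabla m\otimes\nabla m,
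\]
and $S:=S^q+S^m$. The tensor~$S$ is smooth in~$\Omega$, and $S^q$, $S^m$ are locally Lipschitz. We have $\tr S^q=2G/\eps^2$ and $\tr S^m=2V/\eps$. By~\eqref{EL},
\begin{equation}\label{divS}
 \div S=0,\qquad(\div S^m)_j=\eps^{-1}\nabla_qV\cdot\partial_jq .
\end{equation}
Moreover,
\begin{equation}\label{lambdaS}
 \lambda(S^m)\le\Big(\frac\eps2|\nabla m|^2-\frac V\eps\Big)^+,\qquad\lambda(S)\le\frac12|\nabla q|^2+\lambda(S^m).
\end{equation}

\paragraph*{The Riemann map.}
We fix a conformal map $\Phi$ from~$\Omega$ onto the unit disc. By Kellogg's theorem, $\Phi\in C^1(\overline\Omega)$ and $\Phi'\ne0$ on~$\overline\Omega$.

\section{Almost convexity of subharmonic functions}\label{s:convex}

In this section, $B_r:=B(0,r)\subset\R^2$ and all constants are universal.

\begin{lemma}\label{convex}
Let $U\in C^2(B_1)$ be subharmonic, with $\|U\|_{L^1(B_1)}\le1$. For every field $A\in C^2_c(B_{1/4})$ of non-negative symmetric matrices,
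\[
 \int\nabla^2U:A\ge-C\|A\|_{C^2}\Big(\int_{B_1}\lambda(\nabla^2U)^{1/2}\Big)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $t^3:=\int_{B_1}\lambda(\nabla^2U)^{1/2}$. The claim is clear if $t=0$. If $t$ is bounded below, it follows by integrating by parts twice. So let $t>0$ be small. As $U$ is subharmonic, $U\le C$ on $\overline{B_{3/4}}$ and $\|\nabla U\|_{L^1(B_{1/2})}\le C$. Define
\[
 U^t(x):=\max_{y\in\overline{B_{3/4}}}\Big(U(y)-\frac{|x-y|^2}{2t^4}\Big),\qquad x\in B_{1/4}.
\]

\step1{$U^t$ is close to $U$}
The ball $B(x,t)$ contains a point where $U\ge-t^{-2}$, so $U^t(x)\ge-2t^{-2}$. Hence every maximiser~$y$ satisfies $|x-y|\le Ct$, and it is an interior point. Now $U(x)\le U^t(x)\le U(y)$, and $U(y)$ is at most the mean of~$U$ on~$B(y,t)$. By Poincar\'e's inequality, this mean is at most the mean of $U+Ct|\nabla U|$ on $B(x,C't)$. Integrating in~$x$, we obtain
\begin{equation}\label{closeU}
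 \|U^t-U\|_{L^1(B_{1/4})}\le Ct .
\end{equation}

\step2{The Hessian of $U^t$}
The function $U^t+|x|^2/(2t^4)$ is convex. So the singular part of the measure $\nabla^2U^t$ is non-negative. By Alexandrov's theorem, $U^t$ has a second-order expansion at a.e.~$x$, whose Hessian $H(x)\ge-t^{-4}\I$ is the density of the absolutely continuous part. Let $y$ be a maximiser for such a point~$x$. For small~$h$ we have $U^t(x+h)-U^t(x)\ge U(y+h)-U(y)$, so $H(x)\ge\nabla^2U(y)$. Thus
\[
 \lambda(H(x))\le\min\left(t^{-4},\lambda(\nabla^2U(y))\right)\le t^{-2}\lambda(\nabla^2U(y))^{1/2}.
\]
By maximality, $x=\Theta(y):=y-t^4\nabla U(y)$, and $y$ lies in the set $\mathcal C:=\{\nabla^2U\le t^{-4}\I\}$. On~$\mathcal C$, the symmetric matrix $\nabla\Theta$ is non-negative. Its trace is at most~$2$, because $\Delta U\ge0$. Therefore $0\le\det\nabla\Theta\le1$ on~$\mathcal C$, and the area formula gives
\[
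 \int_{B_{1/4}}\lambda(H)\le t^{-2}\int_{\mathcal C}\lambda(\nabla^2U)^{1/2}\det\nabla\Theta\le t .
\]
It follows that $\int U^t\div\div A\ge-Ct\|A\|_\infty$. We conclude by~\eqref{closeU}.
\end{proof}

We also need a version for tensors that are only approximately divergence-free.

\begin{lemma}\label{tensor}
Let $B$ be a ball of radius~$t$. Let $S$ be a Lipschitz field of symmetric matrices on~$B$ such that
\[
 \tr S\ge0,\qquad\int_B|S|\le nt,\qquad\div S=F-\div R,
\]
where the vector field~$F$ and the matrix field~$R$ are bounded. Set
\begin{equation}\label{Xi}
 \Xi(B):=\int_B|F|+\frac1t\int_B|R| .
\end{equation}
If $A\in C_c^2(\frac18B)$ is symmetric and non-negative, and $|\nabla^aA|\le t^{-1-a}$ for $a=0,1,2$, then
\[
 \int S:A\ge-Cn^{5/6}\bigg\{\frac1{t^3}\Big(\int_B\lambda(S)^{1/2}\Big)^2+\Xi(B)\bigg\}^{1/6}.
\]
\end{lemma}

\begin{proof}
By scaling, we may take $B=B_2$ and $n=1$. We may also assume that $\Xi:=\Xi(B)\le1$. Extend $S$, $F$, $R$ by zero, and let $U_0$ be the Newtonian potential of~$\tr S$. Then $U_0\in C^2(B_2)$ and $\|U_0\|_{L^1(B_2)}\le C$. The field $T:=S-\cof\nabla^2U_0$ is symmetric and trace-free, and we identify it with the function $\omega:=T_{11}-iT_{12}$. Regarding vectors as complex numbers, we have $2\partial_{\bar z}\omega=\overline{F-\div R}$ in~$B_2$. Let
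\[
 \omega':=\frac1{2\pi z}*\overline{(F-\div R)},
\]
and let $T'$ be the corresponding trace-free tensor. The weak $(1,1)$ estimate for singular integrals and an integration by parts give, respectively,
\[
 \int_{B_2}|\omega'|^{1/2}\le C\,\Xi^{1/2},\qquad\Big|\int\omega'\varphi\Big|\le C\,\Xi\,\|\varphi\|_{C^1}\quad\text{for }\varphi\in C_c^1(B_2).
\]
The function $\omega-\omega'$ is holomorphic in~$B_2$ and bounded as a functional on $C_c^2(B_2)$. Hence $|\omega-\omega'|\le C$ in~$B_{3/2}$. So there is a harmonic function~$U_1$, with $|U_1|\le C$ in~$B_1$, such that $\cof\nabla^2U_1=T-T'$. The function $U:=U_0+U_1$ is subharmonic, and $\cof\nabla^2U=S-T'$. In particular, $\lambda(\nabla^2U)\le\lambda(S)+|T'|$. By Lemma~\ref{convex}, applied with $\cof A$,
\[
 \int S:A=\int\nabla^2U:\cof A+\int T':A\ge-C\Big(\int_{B}\lambda(S)^{1/2}+\Xi^{1/2}\Big)^{1/3}-C\,\Xi .\qedhere
\]
\end{proof}

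\section{Estimates for the potential energy}\label{s:pot}

Throughout this section, we impose the Dirichlet condition~\eqref{dir}.

\subsection{A Pohozaev inequality in simply connected domains}

The goal of this subsection is the following estimate.

\begin{prop}\label{poho}
Every critical point satisfies
\[
 P_\eps\lesssim1+\Big(\int_\Omega\lambda(S)^{1/2}\Big)^2,
\]
with a constant depending only on $\Omega$, $\beta$ and the boundary data.
\end{prop}

The geometry of~$\Omega$ enters through the next lemma, which is proved in Appendix~\ref{a:geom}.

\begin{lemma}\label{geom}
For every $\theta>0$ there is $\Psi\in C^\infty(\overline\Omega)$ such that $\nabla^2\Psi\ge\I$ in~$\Omega$ and $\partial_\nnu\Psi\ge-\theta$ on~$\partial\Omega$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{poho}]
The pair $(q,m)$ is the sum of a map in $C^1(\overline\Omega)$ and of the harmonic extension of the data. The gradient of the latter has non-tangential limits a.e., and its non-tangential maximal function is in $L^2(\partial\Omega)$. So $S$ has a trace in $L^1(\partial\Omega)$. Exhausting $\Omega$ by parallel domains, we obtain
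\begin{equation}\label{ibp}
 \int_\Omega S:\nabla X=\int_{\partial\Omega}S\nnu\cdot X\qquad\text{for }X\in C^1(\overline\Omega,\R^2).
\end{equation}

\step1{The boundary terms}
Let $\gamma:=\frac12|\partial_\nnu q|^2+\frac\eps2|\partial_\nnu m|^2$. On~$\partial\Omega$ we have $V=0$ and $G\lesssim\eps^2$, and the tangential derivatives are bounded. Hence
\begin{equation}\label{traction}
 |S\nnu+\gamma\nnu|\lesssim1+\sqrt\gamma .
\end{equation}
The holomorphic field $\Phi/\Phi'$ is continuous on~$\overline\Omega$ and equals $\nnu/|\Phi'|$ on~$\partial\Omega$. By Mergelyan's theorem, there is a complex polynomial~$X$ with $X\cdot\nnu>0$ on~$\partial\Omega$. For this field, $S:\nabla X=(\tr S)\Re X'$. So~\eqref{ibp} and~\eqref{traction} give
\begin{equation}\label{pressure}
 \int_{\partial\Omega}\gamma\lesssim1+P_\eps .
\end{equation}

\step2{The Airy functions}
Suppose that the proposition is false. Then there are critical points, with tensors~$S_n$ and potential energies~$P_n$, such that
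\begin{equation}\label{contra}
 P_n\to\infty,\qquad\int_\Omega\lambda(S_n/P_n)^{1/2}\to0 .
\end{equation}
As $\Omega$ is simply connected, $S_n/P_n=\cof\nabla^2U_n$ for some function~$U_n$. It is smooth in~$\Omega$ and belongs to $W^{2,p}(\Omega)$ for all $p<\infty$. We have $\Delta U_n\ge0$ and $\int_\Omega\Delta U_n=2$. On the boundary, $|\partial_\ttau\nabla U_n|=|S_n\nnu|/P_n$, which is bounded in $L^1(\partial\Omega)$ by Step~1. After subtracting affine functions, $U_n$ and $\nabla U_n$ are therefore uniformly bounded on~$\partial\Omega$. It follows that $U_n$ is bounded in $W^{1,3/2}(\Omega)$. Along a subsequence,
\[
 U_n\rightharpoonup U\quad\text{in }W^{1,3/2}(\Omega),\qquad\nabla U_n|_{\partial\Omega}\rightharpoonup^*Y\quad\text{in }L^\infty(\partial\Omega).
\]
By~\eqref{contra} and Lemma~\ref{convex}, applied on small balls, $\nabla^2U\ge0$ in~$\Omega$. Since $\Delta U$ has mass at most~$2$, we have $\nabla U\in BV(\Omega)$.

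\step3{Positivity up to the boundary}
Let $W\in L^1(\partial\Omega)$ be the difference between $Y$ and the trace of~$\nabla U$. For any matrix field $A\in C^1(\overline\Omega)$, integration by parts gives
\begin{equation}\label{limitA}
 \lim_{n\to\infty}\int_\Omega\nabla^2U_n:A=\int_{\partial\Omega}Y\cdot A\nnu-\int_\Omega\nabla U\cdot\div A=\int_\Omega A:\mathrm d(\nabla^2U)+\int_{\partial\Omega}W\cdot A\nnu .
\end{equation}
Antisymmetric fields~$A$ show that $W\cdot\ttau=0$. Next take $A=\varphi\I$, where $\varphi\ge0$ has a fixed trace and is supported closer and closer to~$\partial\Omega$. Since $\Delta U_n\ge0$, we find $W\cdot\nnu\ge0$. So the limit~\eqref{limitA} is non-negative whenever $A$ is symmetric and non-negative on~$\overline\Omega$.

\step4{Conclusion}
Let $\Psi$ be given by Lemma~\ref{geom}, and take $A=\cof\nabla^2\Psi-\I$. By Step~3 and~\eqref{ibp},
\[
 2\le\lim_{n\to\infty}\frac1{P_n}\int_\Omega S_n:\nabla^2\Psi=\lim_{n\to\infty}\frac1{P_n}\int_{\partial\Omega}S_n\nnu\cdot\nabla\Psi .
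\]
By~\eqref{traction} and~\eqref{pressure}, the last boundary integral is at most $C\theta P_n+C_\Psi\sqrt{P_n}$, where $C$ does not depend on~$\theta$. For small~$\theta$, this is a contradiction.
\end{proof}

\begin{corollary}\label{smallZ}
The estimate~\eqref{reverse} holds. If $\|\nabla q\|_{L^1(\Omega)}\lesssim1$ and $|Z|\to0$ along a sequence, then $P_\eps\lesssim1$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{poho} and~\eqref{lambdaS}. For the second, \eqref{katoglobal} and~\eqref{sets} give $\eps\|\nabla m\|_{L^1}^2\lesssim1+|Z|^2/\eps\lesssim1+|Z|P_\eps$. We insert this into~\eqref{reverse} and absorb the last term.
\end{proof}

\subsection{Bounds in $W^{1,1}(\Omega)$ for $\Q_\eps$}

\begin{lemma}\label{logbound}
If $\int_\Omega\{|\nabla q|^2+\eps^{-2}(1-\rho^2)^2\}\lesssim\logeps$ along a sequence, then $\|\nabla q\|_{L^1(\Omega)}\lesssim1$.
\end{lemma}

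\begin{proof}
We use the compactness theorem of Jerrard and Soner~\cite{JS}: if maps on a bounded open set $\Omega'\subset\R^2$ have Ginzburg-Landau energy $O(\logeps)$, then their Jacobians are precompact in the dual of $C_c^{0,\alpha}(\Omega')$, for every $\alpha\in(0,1]$. Extend $q$ to a neighbourhood~$\Omega'$ of~$\overline\Omega$ by a fixed $\mathbb S^1$-valued map, whose Jacobian vanishes. It follows that $|\int_\Omega\xi\curl j(q)|\lesssim\|\xi\|_{C^{0,1/3}(\overline\Omega)}$.

Any $Y\in C_c^\infty(\Omega,\R^2)$ can be written as $\nabla\xi_1+\nabla^\perp\xi_2$, where $\xi_1=0$ on~$\partial\Omega$ and $\|\xi_1\|_{W^{1,3}}+\|\xi_2\|_{W^{1,3}}\lesssim\|Y\|_{L^3}$. By~\eqref{current},
\[
 \int_\Omega j(q)\cdot Y=-\frac\eps2\int_\Omega j(m)\cdot\nabla\xi_1-\int_\Omega\xi_2\curl j(q)+\int_{\partial\Omega}\xi_2\Im(\bar g\,\partial_\ttau g).
\]
Each term is $O(\|Y\|_{L^3})$, by Lemma~\ref{apriori} and Morrey's embedding. So $j(q)$ is bounded in $L^{3/2}(\Omega)$.

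Now apply Lemma~\ref{modulus} with $\theta=1/\logeps$. On $\{|v|<\theta\}$, the function $|\nabla v|$ is bounded in~$L^2$, and $|\nabla q|\lesssim|\nabla v|+|j(q)|$. The complement has area $O(\eps^2\logeps^3)$, so the integral of $|\nabla q|$ over it tends to zero by H\"older's inequality.
\end{proof}

\subsection{The strong coupling regime}

Dipasquale and Tonegawa~\cite{DT} observed that, for $b>1$, the component of~$\M_\eps$ transverse to the director is negligible. We use the same mechanism after a blow-up.

\begin{lemma}\label{strong}
If $b\ge1$ and $\|\nabla q\|_{L^1(\Omega)}\lesssim1$ along a sequence, then $P_\eps\lesssim1$.
\end{lemma}

\begin{proof}
Let $D:=(\frac12\eps^2|\nabla m|^2-V)^+$. Proposition~\ref{poho} and~\eqref{lambdaS} give
\begin{equation}\label{disc}
 \eps P_\eps\lesssim\eps+\Big(\int_\Omega\sqrt D\Big)^2,\qquad\text{where }\sqrt D\le C+\eps\Gamma .
\end{equation}
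In particular, $\int_\Omega G\lesssim\eps$. It suffices to show that $D\to0$ in measure. Indeed, \eqref{disc} and~\eqref{sets} then give $|Z|\to0$, and Corollary~\ref{smallZ} applies.

By Fubini's theorem and Chebyshev's inequality, all points $x\in\Omega$ outside a set of area $O(\eps^{1/4})$ satisfy
\[
 \ell(x)\ge\sqrt\eps,\qquad\frac1{\eps^2}\int_{B(x,\eps^{7/8})}\left(G+\eps|\nabla q|\right)\le\sqrt\eps .
\]
Let $x_\eps$ be any such points. Along a subsequence, the maps $(q,m)(x_\eps+\eps\,\cdot)$ converge in $C^1_{\rm loc}(\R^2)$ to a bounded pair $(q_0,u_1+iu_2)$, where $q_0$ is a constant of modulus one. By the symmetry $(q,m)\mapsto(e^{2i\alpha}q,e^{i\alpha}m)$, we may take $q_0=1$. Then $\Delta u_2=(u_1^2+u_2^2-1+b)u_2$, so $\Delta(u_2^2)\ge2u_2^4$. A bounded subharmonic function on~$\R^2$ is constant, hence $u_2=0$.

Thus $\Delta u_1=V_0'(u_1)$, with $V_0(u)=\frac14(u^2-1-b)^2=V(1,u)$. Modica's inequality~\cite{Modica} states that bounded entire solutions of such a scalar equation, with $V_0\ge0$, satisfy $\frac12|\nabla u_1|^2\le V_0(u_1)$. Therefore $D(x_\eps)\to0$.
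\end{proof}

\section{Estimates for $\Q_\eps$ and $\M_\eps$}\label{s:est}

In this section and the next, we consider a sequence of critical points that satisfies~\eqref{pot}, subject to either~\eqref{dir} or~\eqref{mix}. Constants may depend on the bound in~\eqref{pot}. By~\eqref{GV}, $\|1-\rho\|_{L^2(\Omega)}\lesssim\eps$.

\subsection{The cores and the Hodge decomposition}

If $x\in\Bad$, Lemma~\ref{apriori} shows that $|\rho-1|\ge\eta/2$ on $\Omega\cap B(x,c\eps)$, for some fixed $c\in(0,1/2)$. Choose a maximal $2c\eps$-separated subset $\{a_1,\dots,a_J\}$ of~$\Bad$. We call these points the \emph{cores}. Then
\begin{equation}\label{cores}
 \Bad\subset\bigcup_iB(a_i,\eps),\qquad\frac1{\eps^2}\int_{\Omega\cap B(a_i,\eps)}G\gtrsim1,\qquad J\lesssim1 .
\end{equation}
We pass to a subsequence along which $J$ is constant. Let $\delta(x):=\eps+\min_i|x-a_i|$, or $\delta:=\diam\Omega$ if $J=0$.

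Fix a smooth function~$\chi$, constant near zero, such that $\chi(\rho)=\rho^{-2}$ for $\rho\ge1/2$. Set
\[
 k:=\chi(\rho)\,j(q),\qquad\varpi:=\curl k .
\]
Outside~$\Bad$, $k$ is the gradient of the phase of~$q$. So $|\varpi|\lesssim|\nabla q|^2\mathbf 1_\Bad$. By Lemma~\ref{apriori} and~\eqref{sets},
\begin{equation}\label{vort}
 \int_\Omega|\varpi|\lesssim\int_\Bad|\nabla q|^2\lesssim1 .
\end{equation}
The integral of~$\varpi$ over a disc whose boundary avoids~$\Bad$ is $2\pi$ times the degree of~$q$ on that boundary.

Write $k=\nabla^\perp\psi+\nabla H$, with $H\in W_0^{1,2}(\Omega)$. Then $\Delta\psi=\varpi$ in~$\Omega$ and $\partial_\nnu\psi=\Im(\bar g\,\partial_\ttau g)$ on~$\partial\Omega$. Hence we may take
\begin{equation}\label{green}
 \begin{gathered}
 \psi(x)=\psi_0(x)+\frac1{2\pi}\int_\Omega\mathcal N(x,y)\varpi(y)\,\mathrm dy,\\
 \mathcal N(x,y):=\log|\Phi(x)-\Phi(y)|+\log|1-\Phi(x)\overline{\Phi(y)}|,
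 \end{gathered}
\end{equation}
where $\psi_0:=-\frac1{2\pi}\int_{\partial\Omega}\mathcal N(\cdot,y)\Im(\bar g\,\partial_\ttau g)(y)\,\mathrm ds(y)$. We have $|\nabla_x\mathcal N|\lesssim|x-y|^{-1}$. The function~$\psi_0$ does not depend on~$\eps$, and it lies in $W^{1,p}(\Omega)$ for all $p<\infty$.

\begin{lemma}\label{hodge}
There is a function $h=h_\eps$, bounded in $L^2(\Omega)$, such that
\begin{equation}\label{decay}
 |\nabla q|\le\frac C\delta+h .
\end{equation}
Moreover,
\begin{gather}
 \int_\Omega\big||\nabla q|^2-|k|^2\big|\lesssim1,\qquad\int_\Omega\left(|\nabla m|+\eps|\nabla m|^2\right)\lesssim1,\label{energies}\\
 \|\nabla H\|_{L^2(\Omega)}\lesssim1,\qquad\|\nabla H\|_{L^{4/3}(\Omega)}\lesssim\sqrt\eps .\label{Hsmall}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{current}, $\Delta H=\div e$, where $e:=k-j(q)-\frac\eps2j(m)$. We have
\[
 |e|\lesssim|1-\rho||\nabla q|+\eps|\nabla m|\lesssim\frac{|1-\rho|}\eps+1+\Gamma .
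\]
So $\|\nabla H\|_{L^2}\le\|e\|_{L^2}\lesssim1$. Where $\delta\ge3\eps$, \eqref{vort} and~\eqref{green} give $|\nabla\psi|\le C/\delta+|\nabla\psi_0|$. Elsewhere, $|k|\lesssim1/\eps+\Gamma$. Thus $|k|\le C/\delta+h_0$, with $h_0$ bounded in~$L^2$. It follows that
\[
 \int_\Omega|1-\rho^2||k|^2\lesssim\|1-\rho\|_{L^2}\|\delta^{-2}\|_{L^2}+\|h_0\|_{L^2}^2\lesssim1 .
\]
Outside~$\Bad$, we have $|\nabla q|^2=|\nabla\rho|^2+\rho^2|k|^2$ and $2\rho^2-|1-\rho^2|\ge1$. Lemma~\ref{modulus} with $\theta=\infty$, together with~\eqref{vort}, therefore gives $\|\nabla\rho\|_{L^2}\lesssim1$. This proves~\eqref{decay} and the first bound in~\eqref{energies}. The second follows from~\eqref{katoglobal}, \eqref{sets} and~\eqref{decay}. Finally,
\[
 \|e\|_{L^{4/3}}\lesssim\|1-\rho\|_{L^2}\|\delta^{-1}\|_{L^4}+\|1-\rho\|_{L^4}\|h\|_{L^2}+\eps\|\nabla m\|_{L^2}\lesssim\sqrt\eps,
\]
and the Calder\'on-Zygmund estimate completes the proof.
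\end{proof}

We measure the energy of~$m$ by
\[
 E(A):=\int_A\Big(|\nabla m|+\frac V\eps\Big).
\]
In $\{\ell\ge\eps\}$, the integrand is $O(1/\eps)$, and it controls both $\eps|\nabla m|^2$ and~$|S^m|$. By~\eqref{energies} and Lemma~\ref{apriori},
\begin{equation}\label{Etrivial}
 E(\Omega)\lesssim1,\qquad E(B(x,s))\lesssim s+\frac{s^2}\eps\quad\text{if }s\le\ell(x)/2 .
\end{equation}
By~\eqref{decay}, the integral of $|\nabla q|$ over any ball of radius~$s$ is $O(s)$. So~\eqref{katolocal} and~\eqref{sets} give
\begin{equation}\label{EV}
 E(B(x,s))\lesssim s+\frac1\eps\int_{B(x,2s)}V\qquad\text{if }\eps\le s\le\ell(x)/3 .
\end{equation}

\subsection{The force between the two components}

Define $R:=\frac\eps2\,k\otimes j(m)$ and $F:=\div S^m+\div R$, and let $\Xi(B)$ be as in~\eqref{Xi}. By~\eqref{divS} and Lemma~\ref{apriori},
\begin{equation}\label{FRrough}
 |F|\lesssim\eps^{-2},\qquad|R|\lesssim\eps^{-1}\qquad\text{in }\{\ell\ge\eps\}.
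\end{equation}
Where $\rho>1/2$, we have $\partial_jq=(\partial_j\rho/\rho+ik_j)q$. By~\eqref{EL} and~\eqref{current}, $\eps^{-1}\nabla_qV\cdot iq=\div j(q)=-\frac\eps2\div j(m)$. So, with $V_\rho:=\nabla_qV\cdot q/\rho$,
\begin{equation}\label{Fformula}
 F_j=\frac1\eps V_\rho\,\partial_j\rho+\frac\eps2\,j(m)\cdot\nabla k_j\qquad\text{where }\rho>1/2 .
\end{equation}

\begin{lemma}\label{away}
Let $B$ be a ball of radius $s\ge\eps$, such that $5B\subset\Omega$ and $5B$ contains no core. Then
\begin{gather}
 \|k\|_{L^4(3B)}\lesssim s^{-1/2},\qquad\|\nabla\rho\|_{L^2(2B)}+\frac1\eps\|\rho-\bar\rho\|_{L^2(2B)}\lesssim\frac\eps s+\sqrt{\eps E(4B)},\label{awayrho}\\
 \int_B|F|\lesssim\frac{\sqrt{\eps E(4B)}}s+E(4B),\qquad\int_B|R|\lesssim\sqrt{\eps E(4B)} .\label{awayF}
\end{gather}
\end{lemma}

\begin{proof}
Write $E:=E(4B)$. The ball $4B$ avoids~$\Bad$, and $\|\nabla q\|_{L^2(4B)}\lesssim1$ by~\eqref{decay}. In~$4B$ we have $q=\rho e^{i\phi}$ and $k=\nabla\phi$, and
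\begin{equation}\label{polar}
 \div(\rho^2\nabla\phi)=-\div\Big(\frac\eps2\,j(m)\Big),\qquad\Delta\rho=\rho|k|^2+\frac{G'(\rho)}{\eps^2}+\frac{V_\rho}\eps .
\end{equation}
The field $\eps j(m)$ is bounded and $|\rho^2-1|\le3\eta$. If $\eta$ is below a universal constant, the interior $W^{1,4}$ estimate for small perturbations of the Laplacian gives the first bound in~\eqref{awayrho}.

Test the equation for~$\rho$ against $\zeta^2(\rho-\bar\rho)$, where $\zeta$ is a cut-off between $2B$ and~$3B$. By~\eqref{GV} and Young's inequality,
\[
 \int\zeta^2\Big(|\nabla\rho|^2+\frac{(\rho-\bar\rho)^2}{\eps^2}\Big)\lesssim\int_{3B}\Big(\frac G{s^2}+\eps^2|k|^4+V\Big)\lesssim\frac{\eps^2}{s^2}+\eps E .
\]
This is the second bound in~\eqref{awayrho}.

Next, $\Delta q=\eps^{-2}G'(\rho)q/\rho+\eps^{-1}\nabla_qV$, so $\|\Delta q\|_{L^2(2B)}\lesssim1/s+\sqrt{E/\eps}$. The same bound holds for $\|\nabla^2q\|_{L^2(B)}$, by the interior $W^{2,2}$ estimate. It then holds for $\|\nabla q\|_{L^4(B)}^2$, by Ladyzhenskaya's inequality, and hence for $\|\nabla k\|_{L^2(B)}$. Finally, $\|V_\rho\|_{L^2(B)}+\eps\|\nabla m\|_{L^2(B)}\lesssim\sqrt{\eps E}$. So~\eqref{awayF} follows from~\eqref{Fformula} and H\"older's inequality.
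\end{proof}

\begin{lemma}\label{near}
Let $B$ be a ball of radius $r\ge\eps$ with $3B\subset\Omega$. Suppose that $n\ge1$ and $E(B(y,t))\le nt$ for all $y\in B$ and $t\le r$. Then
\[
 \int_B|F|\lesssim\log(2+n)+nr,\qquad\int_B|R|\lesssim\sqrt{\eps nr}.
\]
\end{lemma}

\begin{proof}
For $y\in B$, let $t(y):=\frac15\min(r,\min_i|y-a_i|)$. The set $\{t<\eps\}$ has area $O(\eps^2)$. By~\eqref{FRrough}, it contributes $O(1)$ to the first integral and $O(\eps)$ to the second. Cover the rest of~$B$ by balls $B(y,t(y))$, with a bounded number of radii in each dyadic interval. This is possible because $J\lesssim1$. Lemma~\ref{away} applies to each of these balls, with $E\lesssim\min(nt,t^2/\eps)$. So a ball of radius~$t$ contributes at most $C\min(1,\sqrt{\eps n/t})+Cnt$ to the first integral and $C\sqrt{\eps nt}$ to the second. Now sum over dyadic $t\in[\eps,r]$.
\end{proof}

\subsection{Linear growth of the energy of $\M_\eps$}

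\begin{prop}\label{growth}
For all $x\in\Omega$ and $0<s\le\ell(x)/2$, we have $E(B(x,s))\lesssim s/\ell(x)$.
\end{prop}

\begin{proof}
Let $K\ge1$ and $\theta\in(0,1/100)$ be constants to be chosen. In this proof, implicit constants do not depend on $K$, $\theta$ or the number $L\ge1$ below. We say that $(H_L)$ holds if
\[
 E(B(x,s))\le\frac{Ls}{\ell(x)}\qquad\text{whenever}\quad\frac{K\eps L}{\ell(x)}\le s\le\frac{\ell(x)}2 .
\]
For a fixed~$\eps$, this condition is vacuous when $L$ is large. By~\eqref{Etrivial}, it implies
\begin{equation}\label{allradii}
 E(B(x,s))\lesssim\frac{KLs}{\ell(x)}\qquad\text{for all }s\le\ell(x)/2 .
\end{equation}
So it is enough to find $K$ and~$L_0$, independent of~$\eps$, such that $(H_L)$ implies $(H_{L/2})$ for all $L\ge L_0$.

\step1{Reductions}
Assume $(H_L)$ and fix~$x$. Set $n:=L/\ell(x)$ and $s_0:=\theta\ell(x)$. Note that $n\ge L_0/\diam\Omega$ is as large as we wish. Given~$s$ with $K\eps n/2\le s\le\ell(x)/2$, we must show that $E(B(x,s))\le ns/2$. If $s\ge s_0/10$, this follows from $E(\Omega)\lesssim1$, provided $\theta L_0$ is large. So assume that $s<s_0/10$, and set $s_1:=2s\ge K\eps n$. For $y\in B(x,\ell(x)/4)$ and $t\le\ell(x)/4$, we have
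\begin{equation}\label{twolevels}
 E(B(y,t))\lesssim Knt,\qquad\text{and}\qquad E(B(y,t))\lesssim nt\quad\text{if }t\ge s_1/100 .
\end{equation}
The first bound is~\eqref{allradii}. The second follows from $(H_L)$, applied with the radius $\max(t,2K\eps n)\le200t$.

\step2{The test field}
Let $w(y):=(|y-x|^2+s_1^2)^{1/2}$, so that $\nabla^2w\ge s_1^2w^{-3}\I$. For $i=0,1$, let $\zeta_i$ be a standard cut-off between $B(x,s_i)$ and $B(x,2s_i)$. Define
\[
 X:=\zeta_0\nabla w,\qquad A:=\zeta_0\nabla^2w-\frac{\zeta_1}{12s_1}\I .
\]
Then $A\ge0$, $|X|\le1$, $|\nabla X|\lesssim1/w$, and $|\nabla^aA|\lesssim w^{-1-a}$ for $a\le2$. Since $\tr S^m=2V/\eps$ and $\div S^m=F-\div R$,
\begin{equation}\label{mono}
 \frac1{6s_1\eps}\int\zeta_1V=-\int(F\cdot X+R:\nabla X)-\int S^m\nabla w\cdot\nabla\zeta_0-\int S^m:A .
\end{equation}
The second term on the right is $O(1/s_0)$, because $E(\Omega)\lesssim1$.

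\step3{The error terms}
Choose balls $B_\alpha=B(y_\alpha,t_\alpha)$, with $y_\alpha\in B(x,2s_0)$ and $t_\alpha=w(y_\alpha)/100$, such that the balls $\frac1{16}B_\alpha$ cover $B(x,2s_0)$ and each dyadic interval contains a bounded number of radii. The radii satisfy $\eps\le s_1/100\le t_\alpha\le s_0$.

If $5B_\alpha$ contains a core~$a_i$, then $t_\alpha\simeq w(a_i)$, since $w$ is $1$-Lipschitz. So this happens for a bounded number of indices only. For these indices we use Lemma~\ref{near}, and for the others Lemma~\ref{away}. With the first bound in~\eqref{twolevels}, we find
\[
 \Xi(B_\alpha)\lesssim Knt_\alpha+\sqrt{K\eps n/t_\alpha},
\]
with an additional term $\log(Kn)$ for the exceptional indices. Summing geometric series, and using $s_1\ge K\eps n$, we obtain
\begin{equation}\label{sumXi}
 \sum_\alpha\Big(\frac{\Xi(B_\alpha)}n\Big)^{1/6}\lesssim(Ks_0)^{1/6}+\Big(\frac{\log(Kn)}n\Big)^{1/6}=:\sigma .
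\end{equation}
The parameters will be chosen so that $\sigma\le1$. The first term on the right of~\eqref{mono} is then at most $C\sum_\alpha\Xi(B_\alpha)\lesssim n\sigma$.

For the last term in~\eqref{mono}, we split~$A$ by a partition of unity subordinate to the balls $\frac18B_\alpha$, and we apply Lemma~\ref{tensor} in each~$B_\alpha$. By~\eqref{lambdaS} and the second bound in~\eqref{twolevels},
\[
 \int_{B_\alpha}|S^m|\lesssim nt_\alpha,\qquad\int_{B_\alpha}\lambda(S^m)^{1/2}\le\sqrt\eps\,E(B_\alpha)\lesssim\sqrt\eps\,nt_\alpha .
\]
Hence
\[
 -\int S^m:A\le Cn\sum_\alpha\Big(\frac{\eps n}{t_\alpha}+\frac{\Xi(B_\alpha)}n\Big)^{1/6}\lesssim n\left(K^{-1/6}+\sigma\right).
\]

\step4{Conclusion}
By~\eqref{EV}, \eqref{mono} and Step~3,
\[
 \frac{E(B(x,s))}{ns}\lesssim\frac1n+\frac1{\theta L}+K^{-1/6}+(K\theta\diam\Omega)^{1/6}+\Big(\frac{\log(Kn)}n\Big)^{1/6}.
\]
We choose first $K$ large, then $\theta$ small, and finally $L_0$ large. The left-hand side is then at most~$1/2$.
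\end{proof}

\begin{corollary}\label{force}
Let $B$ be a ball of radius $r\ge\eps$ with $4B\subset\Omega$. For all $X\in C_c^1(B,\R^2)$,
\[
 \Big|\int S^q:\nabla X\Big|\lesssim\log\Big(2+\frac1r\Big)\|X\|_\infty+\sqrt\eps\,\|\nabla X\|_\infty .
\]
\end{corollary}

\begin{proof}
We have $\div S^q=\div R-F$. By Proposition~\ref{growth}, Lemma~\ref{near} applies with $n=C/r$.
\end{proof}

\section{Compactness and quantisation}\label{s:comp}

\subsection{Equilibrium at intermediate scales}

Let $x_\eps$ be one of the cores. Let $r=r_\eps$ be such that
\begin{equation}\label{scale}
 r\to0,\qquad r/\eps\to\infty,\qquad\ell(a_i)\ge r\quad\text{for all }i .
\end{equation}
We rescale by $z=(x-x_\eps)/r$ and pass to a subsequence. The domains converge to a set~$\Pi$, which is the plane or an open half-plane. Each rescaled core either diverges or converges in~$\Pi$. Let $\xi_1,\xi_2,\dots$ be the distinct limits. Let $D_l$ be the degree of the rescaled map~$q$ on a small circle around~$\xi_l$. By~\eqref{vort}, we may assume that $D_l$ does not depend on~$\eps$. If $\Pi$ is a half-plane, $\xi_l^*$ is the reflection of~$\xi_l$ across~$\partial\Pi$. If $\Pi$ is the plane, terms containing $\xi_l^*$ are to be omitted.

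\begin{lemma}\label{blowup}
For every~$l$, we have $D_l\ne0$ and
\begin{equation}\label{balance}
 \sum_{l'\ne l}\frac{D_{l'}}{\xi_l-\xi_{l'}}+\sum_{l'}\frac{D_{l'}}{\xi_l-\xi_{l'}^*}=0 .
\end{equation}
If the closed disc $\overline B(\xi_l,t)$ lies in~$\Pi$ and contains no other~$\xi_{l'}$, then
\begin{equation}\label{corepot}
 \frac1{\eps^2}\int_{B(x_\eps+r\xi_l,\,tr)}G\to\frac\pi2D_l^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde k(z):=r\,k(x_\eps+rz)$. By~\eqref{Hsmall}, the contribution of $\nabla H$ to~$\tilde k$ is $O(\sqrt{\eps/r})$ in~$L^{4/3}$. The contribution of~$\psi_0$ tends to zero in $L^2_{\rm loc}$. So does that of the diverging cores, since $|\nabla_x\mathcal N|\lesssim|x-y|^{-1}$. As $\Phi\in C^1(\overline\Omega)$, the rescaled kernel $\nabla_x\mathcal N$ converges to the gradient of $\log|z-\xi|+\log|z-\xi^*|$. Hence, in $L^1_{\rm loc}(\Pi\setminus\{\xi_l\}_l)$,
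\[
 \tilde k\to k_\infty:=\nabla^\perp\sum_lD_l\left(\log|z-\xi_l|+\log|z-\xi_l^*|\right).
\]
By~\eqref{awayrho}, $\tilde k$ is locally bounded in~$L^4$ on this set, and the terms of~$S^q$ involving $\nabla\rho$ and~$G$ vanish in the limit. So the rescaled tensors $\tilde S:=r^2S^q(x_\eps+r\,\cdot)$ converge in $L^1_{\rm loc}(\Pi\setminus\{\xi_l\}_l)$ to $S_\infty:=\frac12|k_\infty|^2\I-k_\infty\otimes k_\infty$. This tensor is trace-free and divergence-free, and
\[
 (S_\infty)_{11}-i(S_\infty)_{12}=\frac12\Big(\frac{D_l}{z-\xi_l}+\omega_l(z)\Big)^2 .
\]
Here $\omega_l$ is holomorphic near~$\xi_l$, and $\omega_l(\xi_l)$ is the left-hand side of~\eqref{balance}.

Let $Y$ be a complex affine function. Let $\zeta$ be a cut-off supported in a small disc around~$\xi_l$ and equal to~$1$ on $B':=B(\xi_l,t')$. By Corollary~\ref{force},
\[
 \Big|\int\tilde S:\nabla(\zeta Y)\Big|\lesssim r\log\Big(2+\frac1r\Big)+\sqrt\eps\to0 .
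\]
In~$B'$, the integrand is $(\tr\tilde S)\Re Y'$. Outside~$B'$, we pass to the limit and integrate by parts. This gives
\[
 \lim_{\eps\to0}\Big(\Re Y'\int_{B'}\tr\tilde S\Big)=\int_{\partial B'}S_\infty\nnu\cdot Y=\pi\Re\operatorname*{Res}_{z=\xi_l}\bigg[\Big(\frac{D_l}{z-\xi_l}+\omega_l\Big)^2Y\bigg].
\]
The choice $Y=z-\xi_l$ proves~\eqref{corepot} for $t=t'$. The other radii follow, because $\tr\tilde S\to0$ away from the points~$\xi_{l'}$. By~\eqref{cores}, the limit in~\eqref{corepot} is positive, so $D_l\ne0$. Constant functions~$Y$ give $D_l\,\omega_l(\xi_l)=0$, which is~\eqref{balance}.
\end{proof}

\subsection{The cores stay away from the boundary}

\begin{prop}\label{interior}
We have $\ell(a_i)\gtrsim1$ for every~$i$.
\end{prop}

\begin{proof}
Suppose that $r:=\min_i\ell(a_i)\to0$ along a subsequence, and let $x_\eps$ be a core that attains the minimum. We may assume that $r/\eps$ either tends to infinity or stays bounded.

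\medskip\noindent\emph{Case 1: $r/\eps\to\infty$.}
Lemma~\ref{blowup} applies, and $\Pi$ is a half-plane. After a rigid motion, $\Pi=\{\Im z>0\}$ and $\xi_l^*=\bar\xi_l$. Multiply~\eqref{balance} by $iD_l$ and sum over~$l$. The first sum cancels by antisymmetry, and we are left with
\[
 0=\sum_{l,l'}\frac{iD_lD_{l'}}{\xi_l-\bar\xi_{l'}}=\int_0^\infty\Big|\sum_lD_le^{it\xi_l}\Big|^2\mathrm dt .
\]
This is impossible, since the~$\xi_l$ are distinct and the~$D_l$ are non-zero.

\medskip\noindent\emph{Case 2: $r\lesssim\eps$.}
By Lemma~\ref{apriori}, a subsequence of $q(x_\eps+\eps\,\cdot)$ converges locally uniformly, up to the boundary, to a map~$u$ on a half-plane~$\Pi$. This map solves $\Delta u=(|u|^2-1)u$ and equals a constant of modulus one on~$\partial\Pi$. In particular, it is smooth up to~$\partial\Pi$. Moreover, $|u|\le1$ and $|u(0)|\le1-\eta$. By~\eqref{pot} and~\eqref{decay}, the Ginzburg-Landau energy of~$u$ on $\Pi\cap(B(0,2t)\setminus B(0,t))$ stays bounded as $t\to\infty$.

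Test the stress-energy tensor of~$u$ against $\zeta(z/t)\nnu$, where $\nnu$ is the constant outer normal of~$\Pi$ and $\zeta$ is a cut-off between $B(0,1)$ and $B(0,2)$. We obtain
\[
 \int_{\partial\Pi}\zeta(z/t)\,|\partial_\nnu u|^2\lesssim\frac1t .
\]
So $\partial_\nnu u=0$ on~$\partial\Pi$. The function $v:=1-|u|^2\ge0$ satisfies $-\Delta v+2|u|^2v\ge0$ in~$\Pi$, and $v=\partial_\nnu v=0$ on~$\partial\Pi$. By Hopf's lemma, $v\equiv0$. This contradicts $|u(0)|\le1-\eta$.
\end{proof}

\subsection{The energy of the point singularities}

Passing to a subsequence, we assume that the cores converge. Their distinct limits $c_1,\dots,c_N$ lie in~$\Omega$, by Proposition~\ref{interior}. We also assume that the degree of~$q$ on a small circle around~$c_j$ does not depend on~$\eps$, and we call it~$2d_j$.

\begin{prop}\label{quant}
We have $d_j\ne0$. If $\varphi\in C_c^\infty(\Omega)$ equals~$1$ near~$c_j$ and vanishes near the other points~$c_{j'}$, then
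\[
 \frac12\int_\Omega\varphi\,|\nabla q|^2=4\pi d_j^2\,\logeps+O(1).
\]
\end{prop}

\begin{proof}
We may assume that all the ratios between the numbers $\eps$ and $|a_i-a_{i'}|$ converge in $[0,\infty]$. Among the cores that tend to~$c_j$, select points $z_1,\dots,z_I$ such that $|z_i-z_{i'}|/\eps\to\infty$ for $i\ne i'$, and every other such core is within $O(\eps)$ of some~$z_i$. Near~$c_j$, the set~$\Bad$ is then contained in the union of the discs $B(z_i,\Lambda\eps)$, for a fixed~$\Lambda$. Let $n_i$ be the degree of~$q$ on $\partial B(z_i,\Lambda\eps)$, which we may assume constant. Then $\sum_in_i=2d_j$. Apply Lemma~\ref{blowup} at~$z_i$, at a scale $r\to0$ much larger than~$\eps$ and much smaller than the distances $|z_i-z_{i'}|$. It shows that $n_i\ne0$.

\step1{Every cluster is balanced}
Consider ordered pairs of distinct indices. We call $(i,i')$ and $(h,h')$ equivalent if
\[
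 |z_h-z_{h'}|\simeq|z_i-z_{i'}|\qquad\text{and}\qquad|z_h-z_i|\lesssim|z_i-z_{i'}| .
\]
This is an equivalence relation. Apply Lemma~\ref{blowup} at~$z_i$, at the scale $r=|z_i-z_{i'}|$. Here $\Pi$ is the plane. The class of $(i,i')$ consists exactly of the pairs whose rescaled points converge to two distinct points $\xi_l$, $\xi_{l'}$. Multiplying~\eqref{balance} by $D_l\xi_l$ and summing gives $\sum_{l\ne l'}D_lD_{l'}=0$. In other words, the sum of $n_hn_{h'}$ over each class is zero. Within a class, $\log|z_h-z_{h'}|$ varies by~$O(1)$. Therefore
\begin{equation}\label{cancel}
 4d_j^2=\sum_in_i^2>0,\qquad\sum_{i\ne i'}n_in_{i'}\log|z_i-z_{i'}|=O(1).
\end{equation}

\step2{The energy}
On the support of~$\nabla\varphi$, both $\psi$ and~$\nabla\psi$ are bounded. Moreover, $H$ is bounded in $W^{1,2}(\Omega)$, and $\int\varphi\nabla^\perp\psi\cdot\nabla H=-\int H\nabla\varphi\cdot\nabla^\perp\psi$. So~\eqref{energies} and~\eqref{green} give
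\[
 \int\varphi|\nabla q|^2=\int\varphi|\nabla\psi|^2+O(1)=-\frac1{2\pi}\iint\log|x-y|\,\varpi(x)\varpi(y)\,\mathrm dx\,\mathrm dy+O(1),
\]
where $x$ and~$y$ range over $\bigcup_iB(z_i,\Lambda\eps)$. On $B(z_i,\Lambda\eps)$, the function~$\varpi$ is $O(\eps^{-2})$ and has integral $2\pi n_i$. So the right-hand side equals
\[
 2\pi\sum_in_i^2\,\logeps-2\pi\sum_{i\ne i'}n_in_{i'}\log|z_i-z_{i'}|+O(1).
\]
We conclude by~\eqref{cancel}.
\end{proof}

\subsection{Compactness for $\Q_\eps$}

Let $\Sigma:=\{c_1,\dots,c_N\}$.

\begin{prop}\label{conv}
Statement (i) of Theorem~\ref{thmB} holds. Moreover, $G/\eps^2\rightharpoonup^*2\pi\sum_jd_j^2\,\delta_{c_j}$ in~$\overline\Omega$.
\end{prop}

\begin{proof}
\step1{The limit}
By~\eqref{decay}, $q$ is bounded in $W^{1,p}(\Omega)$ for $p<2$. A subsequence converges a.e.\ to an $\mathbb S^1$-valued map~$q_\star$ with trace~$g$. By~\eqref{green} and~\eqref{Hsmall}, $k$ converges in measure to
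\[
 k_\star:=\nabla^\perp\Big(\psi_0+\sum_j2d_j\,\mathcal N(\cdot,c_j)\Big).
\]
By~\eqref{awayrho}, $\nabla\rho\to0$ in $L^2_{\rm loc}(\Omega\setminus\Sigma)$. So $\nabla q\to iq_\star k_\star$ in measure, and hence in $L^p(\Omega)$ for $p<2$. In particular, $j(q_\star)=k_\star$. Thus $\div j(q_\star)=0$ and $\curl j(q_\star)=4\pi\sum_jd_j\delta_{c_j}$, which characterises the canonical harmonic map~\cite[Chapter~I]{BBH}.

Since $d_j\ne0$, the set~$\Sigma$ is the support of $\curl j(q_\star)$. So it does not depend on~$\eta$. We may repeat the whole construction with any smaller~$\eta$, along any subsequence. It follows that $\rho\to1$ uniformly on compact subsets of $\overline\Omega\setminus\Sigma$.

\step2{Bounds up to the boundary}
Let $2\le p<\infty$. Near any point of $\overline\Omega\setminus\Sigma$, we can write $q=\rho e^{i\phi}$, with $\phi$ bounded in~$W^{1,2}$ and with fixed $C^1$ boundary values. In the first equation of~\eqref{polar}, the coefficient~$\rho^2$ tends to~$1$ uniformly, and $\eps j(m)$ is bounded in~$L^{2p}$. By the local Calder\'on-Zygmund estimates, $k$ is bounded in $L^{2p}_{\rm loc}(\overline\Omega\setminus\Sigma)$.

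Let $\zeta\in C^\infty(\overline\Omega)$ vanish near~$\Sigma$, and set $w:=\zeta(\rho-1)$. Then $w=0$ on~$\partial\Omega$, and
\[
 -\Delta w+\frac{\rho(\rho+1)}{\eps^2}\,w=\zeta\Big(\frac{b\Re(\bar qm^2)}{2\eps\rho}-\rho|k|^2\Big)-2\nabla\zeta\cdot\nabla\rho-(\rho-1)\Delta\zeta .
\]
The right-hand side is $O(1/\eps)$ in $L^p(\Omega)$. Testing against $|w|^{p-2}w$ gives $\|w\|_{L^p}\lesssim\eps$, and then the equation gives $\|w\|_{W^{2,p}}\lesssim1/\eps$. By interpolation, $\|\nabla w\|_{L^p}\lesssim1$. So $\nabla q$ is bounded in $L^p_{\rm loc}(\overline\Omega\setminus\Sigma)$ for every $p<\infty$. Together with the convergence in measure, this proves~(i).

\step3{The potential}
By Step~2 and~\eqref{GV}, $G/\eps^2$ is bounded in $L^2_{\rm loc}(\overline\Omega\setminus\Sigma)$. By~\eqref{awayrho}, it tends to zero in $L^1_{\rm loc}(\Omega\setminus\Sigma)$, hence in $L^1_{\rm loc}(\overline\Omega\setminus\Sigma)$. Choose $r\to0$ so slowly that $\eps+\max_i\dist(a_i,\Sigma)=o(r)$ and the integral of $G/\eps^2$ over $\{\dist(\cdot,\Sigma)>r/2\}$ tends to zero. At this scale, the blow-up near~$c_j$ has a single limit point, of degree~$2d_j$. So~\eqref{corepot} shows that the mass of $G/\eps^2$ near~$c_j$ tends to $2\pi d_j^2$.
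\end{proof}

\section{Proof of Theorems~\ref{thmA} and~\ref{thmB}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The estimate~\eqref{reverse} is in Corollary~\ref{smallZ}. Condition~(a) implies~(b), by~\eqref{decay} and~\eqref{energies}. Condition~(b) implies~(c), because $(1-\rho^2)^2\lesssim G+\eps^2$ by~\eqref{GV}. Assume~(c). Lemma~\ref{logbound} gives the bound in~$W^{1,1}(\Omega)$, and $\eps\F_\eps\to0$ gives $\int_\Omega(G+V)\to0$. So (d) holds. Under~(d), we have $|Z|\to0$, and (a) follows from Corollary~\ref{smallZ}. The statement for $\sqrt2\beta\ge1$ follows from Lemmas~\ref{logbound} and~\ref{strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA}, the potential bound holds in both cases. The points~$c_j$ are interior by Proposition~\ref{interior}, and $d_j\ne0$ by Proposition~\ref{quant}. Statement~(i) is in Proposition~\ref{conv}. The maps~$\M_\eps$ are bounded in $W^{1,1}\cap L^\infty$ by~\eqref{energies} and Lemma~\ref{apriori}, and $\int_\Omega(G+V)\to0$. This gives~(ii).

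By~\eqref{energies}, $\nu_\eps$ is bounded in $L^1(\Omega)$. By~\eqref{decay}, $\nabla\Q_\eps$ is bounded in~$L^2$ away from~$\Sigma$. So~(iii) follows from Proposition~\ref{quant}. Finally, $\nu_\eps-\widetilde\nu_\eps=G/\eps^2$, and the integral of $\widetilde\nu_\eps$ over a subset of $\{\ell\ge\eps\}$ is controlled by~$E$. So~(iv) follows from Propositions~\ref{growth} and~\ref{conv}.
\end{proof}

\appendix

\section{A convex function adapted to the domain}\label{a:geom}

We use two classical facts about the intrinsic distance on the closure of a smooth Jordan domain. First, this distance is $\mathrm{CAT}(0)$~\cite{Bishop}. Second, unit-speed shortest paths are of class~$C^{1,1}$, and their acceleration is bounded by the maximal curvature of the boundary~\cite{ABB}.

\begin{proof}[Proof of Lemma~\ref{geom}]
Let $\sigma\in C^2(\R^2)$ have bounded first and second derivatives and agree with the signed distance to~$\partial\Omega$ near~$\partial\Omega$. We choose it negative in~$\Omega$, positive outside~$\overline\Omega$, and bounded away from zero at infinity. For small $t>0$, a sublevel set of a mollification of~$\sigma$ gives a smooth Jordan domain~$\Omega_t$ such that
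\[
 \{\sigma\le t\}\subset\Omega_t\subset\{\sigma<3t\}.
\]
The curvature of~$\partial\Omega_t$ and the intrinsic diameter of~$\Omega_t$ are bounded independently of~$t$.

Fix $x_0\in\Omega$. Let $u$ be the intrinsic distance from~$x_0$ in~$\overline{\Omega_t}$, and let $\Psi_t:=u^2/2$. Segments contained in~$\Omega_t$ are shortest paths. So the $\mathrm{CAT}(0)$ inequality shows that $\Psi_t-|x|^2/2$ is locally convex in~$\Omega_t$.

Let $x$ be a point of differentiability of~$u$ with $|\sigma(x)|<t$. Let $\gamma\colon[0,L]\to\overline{\Omega_t}$ be the unit-speed shortest path from~$x_0$ to~$x$. Then $L\simeq1$ and $\nabla\Psi_t(x)=L\gamma'(L)$. By Taylor's formula,
\[
 3t\ge\sigma\big(\gamma(L-\sqrt t)\big)\ge-t-\sqrt t\,\nabla\sigma(x)\cdot\gamma'(L)-Ct .
\]
Hence $\nabla\sigma\cdot\nabla\Psi_t\ge-C\sqrt t$ a.e.\ in $\{|\sigma|<t\}$. Let $\Psi$ be a mollification of~$\Psi_t$ at scale~$t/2$. Then $\nabla^2\Psi\ge\I$ in~$\Omega$ and $\partial_\nnu\Psi\ge-C\sqrt t$ on~$\partial\Omega$. It remains to take $t$ small.
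\end{proof}

\section{The mixed case: proof of Proposition~\ref{propC}}

We may assume that $g=1$, and we write $n:=n_\eps$. Let $\mathcal L$ be the union of the lines through the origin with directions $e^{i\pi l/n}$, for $0\le l<n$. Minimise~$\F_\eps$ among pairs with $q=1$ on~$\partial\Omega$, such that $q$ is even and $m$ is odd under the reflection across each of these lines. A minimiser exists by the direct method. The energy and the boundary condition are invariant under this action of the dihedral group, so the minimiser is a critical point subject to~\eqref{mix}. Comparison with the pair
\[
 q=1,\qquad m=\sqrt{1+b}\ \operatorname{sign}(\Im x^n)\,\min\left(1,\eps^{-1}\dist(x,\mathcal L)\right)
\]
gives $\F_\eps\lesssim n$.

Let $\mathcal A:=\{1/4\le|x|\le1/2\}$. Since $m=0$ on~$\mathcal L$, Lemma~\ref{apriori} shows that $|m|^2\le1/2$ at all points of~$\mathcal A$ within distance~$c\eps$ of~$\mathcal L$, for a fixed $c>0$. At these points, $V\ge1/16$. They form $2n$ strips, which are disjoint because $\eps n\to0$. Hence $\eps^{-1}\int_{\mathcal A}V\gtrsim n$, and $P_\eps\simeq\F_\eps\simeq n$.

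The reflection that exchanges two adjacent sectors changes the sign of~$m$ and moves their points by $O(1/n)$. So $m\rightharpoonup0$ weakly in $L^2(\Omega)$. On the other hand, $\int_\Omega(G+V)\lesssim\eps n\to0$, so $|m|^2\to1+b$ in measure. Thus no subsequence of~$m$ converges in~$L^1(\Omega)$.

Finally, let $n\simeq\logeps$. The measures~$\mu_\eps$ are bounded and invariant under the rotation by $2\pi/n$, and $\mu_\eps(\mathcal A)\gtrsim1$. Every weak$^*$ limit is therefore rotationally invariant and gives positive mass to~$\mathcal A$. So its support contains a circle. \qed

\end{document}
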